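\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\f}{\mathscr{F}}
\newcommand{\hf}{\mathbf{H}\f}
\newcommand{\lhf}{\mathbf{LH}\f}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Splittings and Moore's conjecture]{Splittings of extensions, acyclic subgroups and Moore's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore's conjecture predicts that a finite index subgroup which contains all elements of prime order detects projectivity of modules. Aljadeff and Meir proved that a group with a normal subgroup of prime index can be enlarged so that the subgroup becomes acyclic, without changing the validity of the conjecture. They also proved the conjecture for Kropholler's class $\lhf$. We give short proofs of both theorems. The common step is to extend a splitting of a group extension along a chain of amalgams. We use no flatness, no Benson--Goodearl theorem and no mitotic groups, and we do not assume Chouinard's theorem or Serre's theorem on Bocksteins.
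\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a theorem of Serre, the cohomological dimension of a torsion free group does not change on passing to a subgroup of finite index (see \cite[VIII.3]{Br}). Moore proposed the following extension of this theorem to arbitrary modules (see \cite{Ch,ACGK}). A \emph{pair} $(\Ga,H)$ consists of a group and a subgroup of finite index. It satisfies \emph{Moore's condition} if $H$ contains every element of prime order of $\Ga$. Modules are always taken over integral group rings.

\begin{conjecture}
If $(\Ga,H)$ satisfies Moore's condition, then every $\Ga$-module with projective restriction to $H$ is projective.
\end{conjecture}

As in \cite{AM}, a pair \emph{satisfies Moore's conjecture} if both the hypothesis and the conclusion hold for it. A group $\Ga$ satisfies the conjecture if the implication holds for all its subgroups $H$ of finite index.

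Suppose that $H$ is normal of prime index $p$. Then $H^*(\Ga/H,\Z)=\Z[b]/(pb)$ with $b$ of degree $2$, and the inflation $\beta\in H^2(\Ga,\Z)$ of $b$ is called the \emph{Bockstein} of the pair. Chouinard's proof \cite{Ch} of the conjecture for finite groups rests on Serre's theorem on products of Bocksteins, by which Moore's condition forces $\beta$ to be nilpotent. The main theorem of Aljadeff and Meir shows that for infinite groups the conjecture can hold without this nilpotency. We state it for any finite index \cite[Theorems 1.7 and 1.9, Proposition 5.4]{AM}.

\begin{theorem}[Aljadeff--Meir]\label{main}
Let $H_0$ be a normal subgroup of finite index in $\Ga_0$. There are a group $\Ga\supseteq\Ga_0$ and a normal subgroup $H$ of $\Ga$ with the following properties.
\begin{enumerate}
\item $H\cap\Ga_0=H_0$, and the inclusion induces $\Ga_0/H_0\cong\Ga/H$.
\item $H$ is acyclic, that is, $H_d(H,\Z)=0$ for all $d>0$. If the index is prime, the Bockstein of $(\Ga,H)$ is not nilpotent.
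\item Moore's condition for $(\Ga,H)$ is equivalent to Moore's condition for $(\Ga_0,H_0)$.
\item Moore's conjecture for $(\Ga,H)$ is equivalent to Moore's conjecture for $(\Ga_0,H_0)$.
\item $\Ga\in\lhf$ if and only if $\Ga_0\in\lhf$.
\end{enumerate}
\end{theorem}

Here $\lhf$ is Kropholler's class, recalled in Section \ref{hierarchy}. It is the subject of their second main result \cite[Theorem 1.8]{AM}, which was known before for finitely generated modules \cite{ACGK}.

\begin{theorem}[Aljadeff--Meir]\label{lhf}
Every group in $\lhf$ satisfies Moore's conjecture.
\end{theorem}

We may apply Theorem \ref{main} to $(\Z,p\Z)$. We may also apply it to a normal subgroup of index $p$ in Thompson's group $F$, which is torsion free, satisfies the conjecture \cite{Al} and is not in $\lhf$ \cite{Kr}. This recovers the examples of \cite{AM}.

\begin{corollary}
Both inside and outside $\lhf$ there are pairs which satisfy Moore's conjecture and have a non-nilpotent Bockstein.
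\end{corollary}

Our purpose is to prove the two theorems more simply. In \cite{AM} the group $\Ga$ is a tower of amalgams, and each stage uses a further infinite tower, the mitotic group of Baumslag, Dyer and Heller \cite{BDH}. Three separate tools control this construction: the conjugacy theorem for torsion in amalgams, actions on trees, and, for the union, flatness together with the theorem of Benson and Goodearl \cite{BG}. The latter theorem is used again for Theorem \ref{lhf}, along with the case of finite groups. Emmanouil and Ren \cite{ER} have since extended Theorem \ref{lhf} to a larger class, building on the results of \cite{AM}. We know of no other proof of Theorem \ref{main}.

We replace all three tools by Proposition \ref{chain}, whose proof uses only the interpretation of $H^1$ and $H^2$ by group extensions and the universal property of an amalgam. We also need only one tower, and we check its acyclicity directly. Parts (3) and (4) of Theorem \ref{main} then come from a single statement: \emph{a $\Ga$-module which is projective over $H$ and over $\Ga_0$ is projective}. The same proposition gives the passage from $\hf$ to $\lhf$ in Theorem \ref{lhf}. For finite groups, the vanishing of one Euler class replaces the reduction to prime index, Serre's theorem on Bocksteins and the spectral sequence argument of \cite{AM}.

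Several ideas are borrowed. Repeated amalgamation along the kernel, and the use of induced modules in part (4), are from \cite{AM}. The induction along the hierarchy is that of \cite{ACGK,AM}. Our HNN extension is one step of Berrick's universal binate tower \cite{Be1,Be2}, and the K\"unneth argument for acyclicity is that of \cite{Ma,BDH,Be1}. Matching splittings by conjugation is a classical device, which here does the work of a Mayer--Vietoris sequence and a limit argument at once. Induction on the cardinality of the group was used for $\lhf$ by Benson \cite{Ben}; see \cite[Theorem 3.1]{ER} for a version with Eklof's lemma. The use of unitary representations and the splitting principle to reach elementary abelian subgroups goes back to Quillen \cite{Qu}; see also \cite{Kro} for Serre's theorem and \cite{Sy} for modules.

Section \ref{general} contains a dimension shifting lemma and the case of finite groups, and Section \ref{closure} contains the splitting argument. Theorem \ref{lhf} is proved in Section \ref{hierarchy} and Theorem \ref{main} in Section \ref{acyclic}. For parts (1)--(4) of Theorem \ref{main} one needs to read only Lemma \ref{shift}, Proposition \ref{chain} and Section \ref{acyclic}.

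\section{Generalities and finite groups}\label{general}

Until the end of Section \ref{closure} we fix a pair $(\Ga,H)$ and a $\Ga$-module $M$ which is projective over $H$. In particular $M$ is free over $\Z$. Moore's condition is assumed only where this is stated.

\begin{definition}
A subgroup $G\le\Ga$ is \emph{good} if $M$ is projective over $G$.
\end{definition}

Subgroups of good groups are good. The following lemma is well known (compare \cite[Section 2]{AM}).

\begin{lemma}\label{shift}
If $G\le\Ga$ and $\Ext^n_G(M,-)=0$ for some $n\ge1$, then $G$ is good.
\end{lemma}

\begin{proof}
The subgroup $U=G\cap H$ is good and has finite index in $G$. For a $G$-module $N$ consider the exact sequence
\[
0\to N'\to\Ind_U^GN\to N\to0 .
\]
Since the index is finite, the middle term is also coinduced, so Shapiro's lemma gives $\Ext^i_G(M,\Ind_U^GN)\cong\Ext^i_U(M,N)=0$ for $i\ge1$. Hence $\Ext^i_G(M,N)\cong\Ext^{i+1}_G(M,N')$ for $i\ge1$. By descending induction, $\Ext^1_G(M,-)=0$.
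\end{proof}

The rest of this section is used only for Theorem \ref{lhf}. Actions on CW-complexes are taken to be cellular, with the stabilizer of each cell fixing it pointwise. For $S\le G\le\Ga$ we have $\Z[G/S]\otimes M\cong\Ind_S^GM$ by $gS\otimes m\mapsto g\otimes g^{-1}m$. Therefore:
\begin{itemize}
\item[$(*)$] If $G\le\Ga$ acts on a CW-complex $X$ with good stabilizers, then every $C_j(X)\otimes M$ is a projective $G$-module.
\end{itemize}

A complex representation $V$ of a finite group $G$ has Chern classes $c_i(V)\in H^{2i}(G,\Z)$, namely those of the bundle $EG\times_GV\to BG$ (see \cite[Appendix]{At}).

\begin{lemma}\label{euler}
Let $G$ be a finite group which is not generated by elements of prime order. Then $G$ has a complex representation $V$ of some dimension $r\ge2$ with $V^G=0$ and $c_r(V)=0$.
\end{lemma}

\begin{proof}
If $G$ is abelian, its exponent is not squarefree, so it has a character $\chi$ of order $p^2$ for some prime $p$. Take $V=\chi^p\oplus\chi^p$. Then $V^G=0$ and $c_2(V)=p^2c_1(\chi)^2=c_1(\chi^{p^2})c_1(\chi)=0$.

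Otherwise $G$ has an irreducible representation $W$ of dimension $d\ge2$. Let $V$ be the space of traceless endomorphisms of $W$. Then $r=d^2-1$, and $V^G=0$ by Schur's lemma. Since $V\oplus\mathbb{C}\cong W\otimes W^*$, the splitting principle gives $c(V)=\prod_{i\ne j}(1+x_i-x_j)$, where $x_1,\dots,x_d$ are the Chern roots of $W$. There are only $d^2-d<r$ factors, so $c_r(V)=0$.
\end{proof}

\begin{proposition}[Chouinard]\label{finite}
If $(\Ga,H)$ satisfies Moore's condition, then every finite subgroup $G$ of $\Ga$ is good.
\end{proposition}

\begin{proof}
By induction on the order we may assume that the proper subgroups of $G$ are good. If $G$ is generated by elements of prime order, then $G\le H$ and we are done. Otherwise take $V$ as in Lemma \ref{euler}, and let $X$ be its unit sphere for an invariant metric, triangulated equivariantly. The action preserves orientation, so there is an exact sequence of $G$-modules
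\[
0\to\Z\to C_{2r-1}(X)\to\cdots\to C_0(X)\to\Z\to0 .
\]
Up to sign, its class in $\Ext^{2r}_G(\Z,\Z)$ is the Euler class of $V$, both being the transgression of the fundamental class of the fibre of $EG\times_GX\to BG$. The Euler class is $c_r(V)=0$. Applying the exact functor $-\otimes M$, we obtain an exact sequence
\[
0\to M\to C_{2r-1}(X)\otimes M\to\cdots\to C_0(X)\otimes M\to M\to0
\]
whose class $\varepsilon\in\Ext^{2r}_G(M,M)$ is zero. All stabilizers are proper because $V^G=0$, so the middle terms are projective by $(*)$. Hence every element of $\Ext^{2r}_G(M,N)$ has the form $f_*\varepsilon$ with $f\in\Hom_G(M,N)$. Thus $\Ext_G^{2r}(M,-)=0$, and Lemma \ref{shift} applies.
\end{proof}

\section{Closure under chains of amalgams}\label{closure}

We come to the step shared by the two theorems.

\begin{proposition}\label{chain}
Let $\lambda$ be a limit ordinal and $(G_\alpha)_{\alpha<\lambda}$ an ascending chain of subgroups of $\Ga$, with $G_\alpha=\bigcup_{\gamma<\alpha}G_\gamma$ at limit ordinals $\alpha$. Suppose that $G_0$ is good, and that for each $\alpha$
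\[
G_{\alpha+1}=G_\alpha*_{K_\alpha}A_\alpha\quad\text{with $A_\alpha$ good.}
\]
Then $G=\bigcup_\alpha G_\alpha$ is good.
\end{proposition}

\begin{proof}
Let $N$ be a $G$-module and put $L=\Hom_\Z(M,N)$. Since $M$ is free over $\Z$, we have $H^i(S,L)\cong\Ext^i_S(M,N)$ for all $S\le G$ \cite[III.2.2]{Br}. In particular $H^1(S,L)=H^2(S,L)=0$ when $S$ is good. By Lemma \ref{shift} it suffices to show that $H^2(G,L)=0$, that is, that every extension
\[
0\to L\to E\to G\to1
\]
inducing the given action on $L$ splits. By a \emph{splitting over} $S\le G$ we mean a homomorphism $S\to E$ which lifts the inclusion. One exists if $H^2(S,L)=0$, and any two are conjugate by an element of $L$ if $H^1(S,L)=0$ \cite[IV.2--3]{Br}.

We construct splittings $s_\alpha$ over $G_\alpha$, each extending the earlier ones. Since $G_0$ is good, $s_0$ exists. At a limit ordinal take the union. Given $s_\alpha$, choose a splitting $\sigma$ over the good group $A_\alpha$. The subgroup $K_\alpha$ of $A_\alpha$ is also good, so after conjugating $\sigma$ by an element of $L$ we may assume that $\sigma$ and $s_\alpha$ agree on $K_\alpha$. Together they define a splitting $s_{\alpha+1}$ over the amalgam. The union of all the $s_\alpha$ is a splitting over $G$.
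\end{proof}

The trivial amalgam, with $K_\alpha=G_\alpha$ and $A_\alpha=G_{\alpha+1}$, is allowed. It yields Aljadeff's reduction to finitely generated groups \cite{Al}, without the theorem of Benson and Goodearl.

\begin{corollary}\label{local}
If all finitely generated subgroups of $\Ga$ are good, then $\Ga$ is good.
\end{corollary}

\begin{proof}
We show by induction on the cardinal $\kappa$ that every subgroup $G=\langle g_\gamma:\gamma<\kappa\rangle$ is good. For finite $\kappa$ this is the hypothesis. For infinite $\kappa$ the groups $G_\alpha=\langle g_\gamma:\gamma<\alpha\rangle$, $\alpha<\kappa$, are good by induction, and Proposition \ref{chain} applies to them with trivial amalgams.
\end{proof}

\section{Kropholler's hierarchy}\label{hierarchy}

Let $\h_0\f$ be the class of finite groups. For an ordinal $\alpha>0$, a group lies in $\h_\alpha\f$ if it acts on a finite dimensional contractible CW-complex with every stabilizer in some $\h_\gamma\f$, $\gamma<\alpha$. The union of these classes is $\hf$. A group lies in $\lhf$ if all its finitely generated subgroups lie in $\hf$.

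\begin{proof}[Proof of Theorem \ref{lhf}]
Let $(\Ga,H)$ satisfy Moore's condition, with $\Ga\in\lhf$, and let $M$ be a $\Ga$-module which is projective over $H$. By Corollary \ref{local} it suffices to show that every subgroup $G\le\Ga$ lying in some $\h_\alpha\f$ is good. We use induction on $\alpha$, starting from Proposition \ref{finite}. For $\alpha>0$ the group $G$ acts on a finite dimensional contractible complex $X$ with good stabilizers. By $(*)$, $C_*(X)\otimes M$ is a projective resolution of $M$ over $G$ of finite length. So $G$ is good by Lemma \ref{shift}.
\end{proof}

For part (5) of Theorem \ref{main} we need some standard closure properties. The class $\hf$ is closed under subgroups, extensions and countable ascending unions \cite[Section 2]{Kr}.

\begin{lemma}\label{operations}
The class $\lhf$ is closed under subgroups, ascending unions, finite direct products, amalgams and HNN extensions.
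\end{lemma}

\begin{proof}
The first two cases follow from the definition. A finitely generated subgroup of a direct product lies in the product of its projections, which gives the third. A countable group in $\lhf$ is a countable ascending union of finitely generated subgroups, so it lies in $\hf$. Now a finitely generated subgroup of an amalgam or HNN extension of groups in $\lhf$ acts on the Bass--Serre tree with stabilizers which are countable and in $\lhf$. These stabilizers lie in $\hf$, and hence so does the subgroup.
\end{proof}

\section{Pairs with a non-nilpotent Bockstein}\label{acyclic}

In this section we prove Theorem \ref{main}. Put $Q=\Ga_0/H_0$ and let $\pi_0:\Ga_0\to Q$ be the projection. Given an epimorphism $\pi_n:\Ga_n\to Q$ with kernel $K_n$, define
\begin{align*}
A_n&=\langle K_n\times K_n,\ t\mid t(1,g)t^{-1}=(g,g)\text{ for }g\in K_n\rangle,\\
\Ga_{n+1}&=\Ga_n*_{K_n}A_n,
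\end{align*}
where $K_n$ is identified with the subgroup $K_n\times1$ of the HNN extension $A_n$. Let $\pi_{n+1}$ be equal to $\pi_n$ on $\Ga_n$ and trivial on $A_n$. Then $\Ga_n\le\Ga_{n+1}$ and $K_n\le A_n\le K_{n+1}$. Set
\[
\Ga=\bigcup_n\Ga_n,\qquad H=\bigcup_nK_n .
\]
The group $H$ is the kernel of an epimorphism $\Ga\to Q$ which extends $\pi_0$. This is part (1).

\begin{lemma}\label{detect}
A $\Ga$-module which is projective over $H$ and over $\Ga_0$ is projective over $\Ga$.
\end{lemma}

\begin{proof}
Every $A_n$ lies in $H$, so Proposition \ref{chain} applies to the chain $(\Ga_n)$.
\end{proof}

\begin{lemma}\label{homology}
The group $H$ is acyclic.
\end{lemma}

\begin{proof}
Take homology with coefficients in a field. We show by induction on $d\ge1$ that $H_d(K_n)\to H_d(K_{n+d})$ is zero for all $n$. Let $x\in H_d(K_n)$, put $m=n+d-1$, and let $y$ be the image of $x$ in $H_d(K_m)$. By the K\"unneth formula, the diagonal map $\Delta$ satisfies
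\[
\Delta_*x=x\otimes1+1\otimes x+\sum x'\otimes x'',\qquad 0<\deg x'<d,
\]
where the sum is empty if $d=1$. By induction each $x'$ maps to zero in the homology of $K_m$. Hence
\[
\Delta_*y=(i_1)_*y+(i_2)_*y\quad\text{in }H_d(K_m\times K_m),
\]
where $i_1,i_2$ are the inclusions of the two factors. As maps into $A_m$, the homomorphisms $\Delta$ and $i_2$ are conjugate, so they agree on homology. Therefore $(i_1)_*y$ maps to zero in $H_d(A_m)$. Since $A_m\le K_{n+d}$, the claim follows.

Homology commutes with ascending unions, so $H_d(H,k)=0$ for every $d>0$ and every field $k$. By universal coefficients, $H_d(H,\Z)$ is a torsion group (take $k=\mathbb{Q}$) with no $p$-torsion for any prime $p$ (take $k=\mathbb{F}_p$ in degree $d+1$). So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) was noted above.

(2) Let $P$ be a free resolution of $\Z$ over $\Ga$. By Lemma \ref{homology} the complex of coinvariants $P_H$ is a free resolution of $\Z$ over $Q$. Since $\Hom_Q(P_H,\Z)=\Hom_\Ga(P,\Z)$, inflation is a ring isomorphism $H^*(Q,\Z)\cong H^*(\Ga,\Z)$. If $|Q|$ is prime, $b$ is not nilpotent, so neither is $\beta$.

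(3) Moore's condition passes from $(\Ga,H)$ to $(\Ga_0,H_0)$ by (1). Conversely, assume it for $(\Ga_0,H_0)$, and suppose that $C\le\Ga$ has prime order and is not contained in $H$. No conjugate of $C$ lies in $H$, since $H$ is normal. None lies in $\Ga_0$, since it would then lie in $H_0$. Thus $H$ and $\Ga_0$ both act freely on $\Ga/C$, and $\Z[\Ga/C]$ is projective by Lemma \ref{detect}. But its restriction to $C$ has the trivial module $\Z$ as a direct summand, and $\Z$ is not projective over $C$. This is a contradiction.

(4) In view of (3), we need only compare the assertions about modules. Suppose that $(\Ga_0,H_0)$ satisfies the conjecture. A $\Ga$-module which is projective over $H$ is projective over $H_0$, hence over $\Ga_0$, and hence over $\Ga$ by Lemma \ref{detect}. Conversely, suppose that $(\Ga,H)$ satisfies the conjecture, and let $M$ be a $\Ga_0$-module which is projective over $H_0$. By (1), the restriction of $\Ind_{\Ga_0}^\Ga M$ to $H$ is the projective module $\Ind_{H_0}^HM$. So $\Ind_{\Ga_0}^\Ga M$ is projective over $\Ga$. Its restriction to $\Ga_0$ has $M$ as a direct summand, so $M$ is projective.

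(5) Both implications follow from Lemma \ref{operations} and the construction.
\end{proof}

\begin{remark}
In \cite[Proposition 5.4]{AM} the group $H$ is also mitotic: for each finitely generated $B\le H$ there are $s,u\in H$ with $[B,B^s]=1$ and $g^u=gg^s$ for all $g\in B$. To obtain this as well, adjoin to $A_n$ a second stable letter $s$ with $s^{-1}(g,1)s=(1,g)$, and take $u=st^{-1}$. The proofs above are unchanged.
\end{remark}

\end{document}
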